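\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bO}{\mathbb O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\bn}{\mathbf n}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\bs}{\backslash}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Transfer using three commuting copies of $\SL_2$]{Transfer for $\Spin_9\bs F_4$ using three commuting copies of $\SL_2$}
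\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Le and Wang on the $p$-adic spherical variety $\Spin_9\bs F_4$: the transfer defined by the minimal representation of $E_7$ is a composite of two Fourier transforms, and it matches relative characters. The known proof takes as input the Gan--Gurevich formula for the action of a Weyl element, together with estimates for that formula. We start from the action of the Siegel parabolic subgroup alone, and obtain both by writing the Weyl element as a product of three commuting reflections.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The relative Langlands program in rank one}

Sakellaridis and Venkatesh \cite{SV} predict that the spectrum of a spherical variety $X$ is lifted from the generic representations of an associated group $G_X$. For $X$ of rank one, Sakellaridis \cite{S21} found explicit operators relating orbital integrals on $X$ to Kuznetsov orbital integrals on $G_X$. One expects these operators to match relative characters. Gan and Wan \cite{GW} proved this for $\mathrm{SO}_{n-1}\bs\mathrm{SO}_n$ by means of the Weil representation.

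Le and Wang \cite{LW} treated $X=\Spin_9\bs F_4$, for which $G_X=\PGL_2$. The $L^2$-spectrum had been described in \cite{GG14}, and the smooth theta correspondence in \cite{KS23}. A vector $f$ in the minimal representation of $E_7$ is a function on a $17$-dimensional cone $\Omega$. It gives both a Whittaker function $p(f)$ on $\PGL_2$ and a test function $q(f)$ on $X\subset\Omega$. The main local result of Le and Wang \cite[Proposition 3.4 and Theorem 3.5]{LW} says that $q(f)\mapsto p(f)$ defines a transfer map, that this map matches relative characters, and that the orbital integrals on the two sides are related by
\[
\cI(p(f))(a)=|a|^{-3}\int_F\Big(\int_F\cI'(q(f))(y)\,\psi(yk^{-1})\,dy\Big)\psi(ka^{-1})\,|k|^{-4}\,dk .
\]
They identify this operator with that of \cite[Theorem 1.3]{S21}. We reprove all three assertions (Proposition \ref{prop:transfer}, Theorems \ref{thm:formula} and \ref{thm:char}). The global results and other applications in \cite{LW} are not discussed here.

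\subsection{The Weyl element}

The difficulty is that $\cI$ involves the Weyl element $w$ of $\PGL_2$, which does not act geometrically on $\Omega$. The proof in \cite{LW} imports a formula for this action from Gan and Gurevich \cite{GG25}. It defines $\cI$ as a limit of truncated integrals, and passes to the limit using a uniform version of the estimates of \cite[Proposition 5.2]{GG25}. (We refer to \cite{GG25} as it is quoted in \cite{LW}.)

We use none of this. The three diagonal idempotents of the exceptional Jordan algebra give three commuting copies of $\SL_2$ in $E_7$, and $w=w_1w_2w_3$. By the uniqueness of Haar measure, the value of $w_2w_3f$ at the base point is the integral of $f$ over a hyperplane section of $\Omega$. It follows that the functional $\lambda(f)=\int_\Omega f$ is invariant under the lower unipotent subgroup of each $\SL_2$. A single identity of $2\times2$ matrices then gives both the action of $w_1$ and a decay estimate. The estimate makes $\cI$ absolutely convergent, so the transfer formula follows from Fubini's theorem. The relative character identity follows by unfolding one matrix coefficient.

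Several ingredients come from earlier work. The formula for $w$ is due to \cite{GG25}, and its analogues for orthogonal groups to Kobayashi--Mano \cite{KM} and Gurevich--Kazhdan \cite{GK}. Proposition \ref{prop:slice} is an instance of the fact that a Weyl element acts in the Weil representation by a Fourier transform. Its use for minimal representations goes back to Kazhdan--Savin \cite{KaS} and to the Fourier--Jacobi functor of Weissman \cite{We}. The commuting copies of $\SL_2$ are a standard tool; see \cite{SW,KoS}. Section \ref{sec:char} works in the framework of \cite{S17,GW}. What we contribute is the short route from these ingredients to the theorem.

\subsection{Organization of this paper}

Section \ref{sec:prelim} fixes the groups and measures and recalls the model of the minimal representation. In Section \ref{sec:weyl} we compute the action of $w$. Section \ref{sec:main} proves the transfer formula and the relative character identity.

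\section{Preliminaries}\label{sec:prelim}

Let $F$ be a nonarchimedean local field of characteristic $0$, with ring of integers $\cO$ and maximal ideal $\fp=\varpi\cO$. The residual characteristic is arbitrary. Fix an additive character $\psi$ of conductor $\cO$, give $\cO$ volume $1$, and put $|x|_+=\max(1,|x|)$. Algebraic groups are identified with their groups of $F$-points. The structure theory in the next two subsections is standard; see \cite[\S\S2--4]{KoS}.

\subsection{The exceptional groups $F_4$ and $E_7$}

Let $\bO$ be the split octonion algebra, with norm $\mathrm N$. Let $J$ be the Jordan algebra of Hermitian $3\times3$ matrices over $\bO$, with trace form $\langle-,-\rangle$ and identity $I$. Write $e_1,e_2,e_3$ for the diagonal idempotents, $e=e_1$, and $J_{ij}\cong\bO$ for the off-diagonal subspaces. Let $\Omega\subset J$ be the cone of rank one elements; it does not contain $0$.

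An element $v\in\Omega$ with $v_{11}\ne0$ is determined by $v_{11}$ and $z=(v_{12},v_{13})\in\bO^2$. These coordinates may be chosen freely, and
\begin{equation}\label{eq:chart}
v_{11}(v_{22}+v_{33})=Q(z),\qquad\text{where } Q(z)=\mathrm N(v_{12})+\mathrm N(v_{13}).
\end{equation}
We need two hyperplane sections of $\Omega$:
\[
Y=\{v\in\Omega:\langle e,v\rangle=1\},\qquad X=\{v\in\Omega:\langle I,v\rangle=1\}.
\]
The coordinate $z$ identifies $Y$ with $\bO^2$, and $e$ with $0$. The group $F_4=\mathrm{Aut}(J)$ is transitive on $X$, and the stabilizer of $e$ is $\Spin_9$.

Let $E_7$ be the split adjoint group and $MN_J$ its Siegel parabolic subgroup, with $N_J=\{\bn(B):B\in J\}\cong J$. Through $m\bn(B)m^{-1}=\bn(mB)$, the group $M$ is the similitude group of the cubic norm of $J$. Let $\nu$ be the similitude character, and $m^*$ the transpose of $m$ for the trace form. The group $M$ contains $F_4$, is stable under transposition, and is transitive on $\Omega$. All these objects carry the $\cO$-structure given by a Chevalley basis. In particular $\bO^2$ contains a lattice $L$, on which $Q$ is integral and unimodular.

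\subsection{The dual pair and three copies of $\SL_2$}\label{sec:groups}

In $\SL_2$, put
\[
n(x)=\mat1x01,\qquad \bar n(x)=\mat10x1,\qquad m(x)=\mat x00{x^{-1}},\qquad w=\mat0{-1}10 .
\]
Direct multiplication gives $w\bar n(x)w^{-1}=n(-x)$, $\ (wn(1))^3=w^2$, and
\begin{equation}\label{eq:matrix}
n(x)\,w=\bar n(x^{-1})\,m(x)\,n(-x^{-1})\qquad(x\ne0).
\end{equation}

There are three commuting homomorphisms $\varphi_i:\SL_2\to E_7$ with $\varphi_i(n(x))=\bn(xe_i)$. We write $n_i(x)$, $\bar n_i(x)$, $m_i(x)$, $w_i$ for the images of the matrices above. Then $m_i(x)\in M$ and $\nu(m_i(x))=x^2$.

The product $\varphi_1\varphi_2\varphi_3$ extends to an embedding of $G=\PGL_2$ in $E_7$, which commutes with $F_4$. In it
\[
n(b)=n_1(b)n_2(b)n_3(b)=\bn(bI),\qquad w=w_1w_2w_3,
\]
and $t(a)=\mat a001$ is the element of $M$ acting on $J$ by the scalar $a$. Put $N=\{n(b):b\in F\}$.

The torus generated by the $m_i(x)$ has a root system of type $C_3$ in $E_7$, and $\varphi_i$ belongs to the root $2\epsilon_i$. Let $U\subset M$ be the group with roots $\epsilon_1-\epsilon_2$, $\epsilon_1-\epsilon_3$. Let $V=\bn(J_{12}\oplus J_{13})$ be the group with roots $\epsilon_1+\epsilon_2$, $\epsilon_1+\epsilon_3$. We use two facts about them.

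\begin{enumerate}
\item[(a)] The element $w'=w_2w_3$ is integral and changes the signs of $\epsilon_2$ and $\epsilon_3$. So conjugation by $w'$ interchanges $U$ with $V$, and $U(\cO)$ with $V(\cO)$.
\item[(b)] The maps $u^*$ with $u\in U$ are products of the elementary operations that add a multiple of the first row and column to the second or third. They act on $Y=\bO^2$ as the group of all translations, and $U(\cO)$ gives the translations by $L$.
\end{enumerate}

\subsection{Measures}

Up to a scalar, there is a unique measure $\eta$ on $\Omega$ with $\eta(m^*S)=|\nu(m)|^4\eta(S)$. It is smooth, so proper closed subvarieties are null, and it is homogeneous of degree $12$. Let $\|\cdot\|$ be the norm on $J$ defined by $J(\cO)$. The set $\{v\in\Omega:\|v\|=1\}$ is compact, so by homogeneity
\begin{equation}\label{eq:finite}
\int_{\|v\|\le R}\|v\|^{-c}\,\eta(v)<\infty\qquad(c<12).
\end{equation}

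For $B\in\{e,I\}$ let $\Omega_B=\{v\in\Omega:\langle B,v\rangle=1\}$, so that $\Omega_e=Y$ and $\Omega_I=X$. Homogeneity also gives a measure $\omega_B$ on $\Omega_B$ such that
\begin{equation}\label{eq:polar}
\int_\Omega h\,\eta=\int_{F^\times}\Big(\int_{\Omega_B}h(yv)\,\omega_B(v)\Big)|y|^{11}\,dy .
\end{equation}
By (b), $\omega_e$ is a Haar measure $dz$ on $Y=\bO^2$. We normalize $\eta$ so that $L$ has volume $1$. On $X$ we use the $F_4$-invariant measure $\omega=\omega_I$.

\subsection{The minimal representation of $E_7$}

The following model is all that we need to know about the minimal representation.

\begin{thm}[{\cite{Sa,SW}; see also \cite{KoS,GG14}}]\label{thm:model}
The minimal representation of $E_7$ is a unitary representation on $L^2(\Omega,\eta)$ in which
\[
(\bn(B)f)(v)=\psi(\langle B,v\rangle)f(v),\qquad (mf)(v)=|\nu(m)|^2f(m^*v)\quad(m\in M).
\]
Its space $\Pi$ of smooth vectors contains $C_c^\infty(\Omega)$.
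\end{thm}

In particular $(t(a)f)(v)=|a|^6f(av)$. Every $f\in\Pi$ is fixed by open subgroups of $M$ and of $N_J$. Hence it is locally constant, invariant under dilations close to $1$, and of bounded support. By \eqref{eq:finite} and the Cauchy--Schwarz inequality, it is integrable.

\begin{lem}\label{lem:slice}
Let $B\in\{e,I\}$.
\begin{enumerate}
\item If $h\in L^1(\Omega,\eta)$ is invariant under dilations close to $1$, then for all large $j$
\[
\int_{\fp^{-j}}\Big(\int_\Omega h(v)\,\psi(x\langle B,v\rangle)\,\eta(v)\Big)\psi(-x)\,dx=\int_{\Omega_B}h\,\omega_B .
\]
\item Restriction to $\Omega_B$ identifies $C_c^\infty(\Omega_B)$ with the quotient of $\Pi$ by the span of the vectors $\bn(xB)f-\psi(x)f$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\int_{\fp^{-j}}\psi(x(y-1))\,dx=\mathrm{vol}(\fp^j)^{-1}1_{1+\fp^j}(y)$. Together with \eqref{eq:polar}, this gives (1).

Since $\Omega_B$ is closed in $J$, restriction maps $\Pi$ into $C_c^\infty(\Omega_B)$. It is surjective already on $C_c^\infty(\Omega)$, and it kills the span in (2). Conversely, suppose that $f$ vanishes on $\Omega_B$. For large $j$ it then vanishes on $(1+\fp^j)\Omega_B$, so $\int_{\fp^{-j}}\psi(-x)\,\bn(xB)f\,dx=0$. This integral is a finite sum, and its vanishing puts $f$ in the span.
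\end{proof}

\section{The action of the Weyl element}\label{sec:weyl}

We first deal with $w'=w_2w_3$.

\begin{prop}\label{prop:slice}
For every $f\in\Pi$, we have $(w'f)(e)=\int_Yf\,dz$.
\end{prop}

\begin{proof}
The element $w'$ commutes with $n_1(x)$. By Lemma \ref{lem:slice}(2), it therefore acts invertibly on $C_c^\infty(Y)$. On this space $U$ acts by translations, and $V$ acts by multiplication by the characters of $\bO^2$.

Evaluation at $e$ is $V$-invariant. By (a), the functional $\xi\mapsto(w'\xi)(e)$ on $C_c^\infty(Y)$ is then translation invariant. So it equals $c\int_Y\xi\,dz$ for some constant $c$.

As $L$ is self-dual, the functions fixed by both $U(\cO)$ and $V(\cO)$ are the multiples of $1_L$. By (a), $w'$ preserves this line, and evaluating at $e$ gives $w'1_L=c\,1_L$. In particular $c\neq0$. By \eqref{eq:chart}, the element $n'=n_2(1)n_3(1)$ acts as multiplication by $\psi(Q(z))$, so it fixes $1_L$. The relation $(w'n')^3=w'^2$ now gives $c^3=c^2$, so $c=1$.
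\end{proof}

For $f\in\Pi$, put
\[
\lambda(f)=\int_\Omega f\,\eta .
\]
By Theorem \ref{thm:model}, $\lambda(mf)=|\nu(m)|^{-2}\lambda(f)$ for $m\in M$. Thus $\lambda$ is $F_4$-invariant, and
\begin{equation}\label{eq:torus}
\lambda(m_i(x)f)=|x|^{-4}\lambda(f),\qquad\lambda(t(a)f)=|a|^{-6}\lambda(f).
\end{equation}

\begin{lem}\label{lem:lambda}
The functional $\lambda$ is invariant under every $\bar n_i(x)$. For each $f\in\Pi$ there is a constant $C$ such that, for all $x_1,x_2,x_3\in F$,
\begin{equation}\label{eq:decay}
\big|\lambda\big(n_1(x_1)n_2(x_2)n_3(x_3)f\big)\big|\le C\,|x_1|_+^{-4}\,|x_2|_+^{-4}\,|x_3|_+^{-4}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:polar} and Proposition \ref{prop:slice},
\[
\lambda(f)=\int_{F^\times}(w't(y)f)(e)\,|y|^5\,dy .
\]
We have $w't(y)\,\bar n_2(x)=n_2(-x/y)\,w't(y)$, and $n_2(-x/y)$ does not change values at $e$. Hence $\lambda$ is invariant under $\bar n_2(x)$. The group $F_4$ contains elements permuting the $e_i$. They commute with $w$, so they permute the elements $\bar n_i(x)=wn_i(-x)w^{-1}$. This gives the invariance for every $i$.

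If $|x|\le1$, then $n(x)\in\SL_2(\cO)$. If $|x|>1$, then $n(x)\in\bar n(x^{-1})m(x)\SL_2(\cO)$ by \eqref{eq:matrix}. So by \eqref{eq:torus}, the left side of \eqref{eq:decay} equals $\prod_i|x_i|_+^{-4}\cdot|\lambda(kf)|$ for some $k$ in the compact group $\prod_i\varphi_i(\SL_2(\cO))$. The smooth vector $f$ has only finitely many translates under this group.
\end{proof}

We can now handle the remaining factor $w_1$.

\begin{prop}\label{prop:weyl}
For $f\in\Pi$ and $a\in F^\times$,
\[
(wt(a)f)(e)=|a|^{-3}\int_F\lambda(n_1(s)f)\,\psi(a^{-1}s^{-1})\,|s|^2\,ds,
\]
and the integral converges absolutely.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:slice} to $w_1f$, and then Lemma \ref{lem:slice}(1) with $B=e$. This gives
\[
(wf)(e)=\int_Yw_1f\,dz=\int_F\lambda(n_1(x)w_1f)\,\psi(-x)\,dx,
\]
where the last integral converges absolutely by \eqref{eq:decay}. By \eqref{eq:matrix}, \eqref{eq:torus} and Lemma \ref{lem:lambda},
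\[
\lambda(n_1(x)w_1f)=|x|^{-4}\lambda(n_1(-x^{-1})f).
\]
Replace $f$ by $t(a)f$, and use $n_1(x)t(a)=t(a)n_1(x/a)$ and \eqref{eq:torus}:
\[
(wt(a)f)(e)=|a|^{-6}\int_F\lambda\big(n_1(-a^{-1}x^{-1})f\big)\,\psi(-x)\,|x|^{-4}\,dx .
\]
The substitution $x=-a^{-1}s^{-1}$ finishes the proof.
\end{proof}

\begin{rem}\label{rem:conventions}
For $a=1$, this is the value at $e$ of the Gan--Gurevich formula recorded in \cite[\S2.4.1]{LW}. So our choices of $\eta$ and $w$ are the ones for which that formula holds. The matrix printed next to the formula in \cite{LW} is $\mat0110$, which is $wt(-1)$ in $G$. Using that representative would replace $a$ by $-a$, here and in Theorem \ref{thm:formula}.
\end{rem}

\section{Transfer formula and relative character identity}\label{sec:main}

\subsection{The transfer formula}

Consider the $\Spin_9$-invariant map $r:X\to F$, $r(v)=v_{11}$. By \eqref{eq:chart}, the part of $X$ where $y=v_{11}$ is nonzero is the hypersurface $Q(z)=y(1-y)$. If also $y\ne1$, then $z\neq0$ and so $dQ\ne0$. Thus $r$ is a submersion over $F\smallsetminus\{0,1\}$. The two remaining fibers have measure zero.

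\begin{definition}
For $f\in\Pi$, put
\[
p(f)(g)=(gf)(e)\quad(g\in G),\qquad q(f)=f|_X\in C_c^\infty(X).
\]
Let $\cS=p(\Pi)$. This is a space of functions on $G$ with $W(n(b)g)=\psi(b)W(g)$, and $G$ acts on it by right translation. For $W\in\cS$ and $a\in F^\times$, the orbital integral is
\[
\cI(W)(a)=\int_FW(wt(a)n(b))\,\psi(-b)\,db .
\]
For $\phi\in C_c^\infty(X)$, the orbital integral $\cI'(\phi)$ is the function on $F\smallsetminus\{0,1\}$ obtained by integrating $\phi$ along the fibers of $r$. Equivalently, $\cI'(\phi)(y)\,dy$ is the push-forward of $\phi\,\omega$ under $r$.
\end{definition}

\begin{prop}\label{prop:transfer}
The rule $q(f)\mapsto p(f)$ defines a linear map on coinvariants
\[
t_\psi:C_c^\infty(X)_{\Spin_9}\longrightarrow\cS_{N,\psi}.
\]
\end{prop}

\begin{proof}
The map $p$ is $G$-equivariant. It is also $\Spin_9$-invariant, since $\Spin_9$ commutes with $G$ and fixes $e$. So it induces a map $(\Pi_{N,\psi})_{\Spin_9}\to\cS_{N,\psi}$. By Lemma \ref{lem:slice}(2) with $B=I$, the map $q$ identifies $\Pi_{N,\psi}$ with $C_c^\infty(X)$.
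\end{proof}

\begin{thm}\label{thm:formula}
The integral $\cI(W)(a)$ converges absolutely for all $W\in\cS$, and hence depends only on the class of $W$ in $\cS_{N,\psi}$. For $\phi\in C_c^\infty(X)$ and $a\in F^\times$,
\[
\cI(t_\psi\phi)(a)=|a|^{-3}\int_F\Big(\int_F\cI'(\phi)(y)\,\psi(yk^{-1})\,dy\Big)\psi(ka^{-1})\,|k|^{-4}\,dk .
\]
The inner and the outer integral each converge absolutely.
\end{thm}

\begin{proof}
Let $f\in\Pi$ and $\phi=q(f)$. Proposition \ref{prop:weyl}, applied to $n(b)f$, gives
\[
\cI(p(f))(a)=|a|^{-3}\int_F\int_F\lambda(n_1(s)n(b)f)\,\psi(a^{-1}s^{-1})\,\psi(-b)\,|s|^2\,ds\,db .
\]
We have $n_1(s)n(b)=n_1(s+b)n_2(b)n_3(b)$ and $|s|\le|s+b|_+|b|_+$. By \eqref{eq:decay}, the integrand is therefore bounded by
\[
C\,|s+b|_+^{-2}\,|b|_+^{-6},
\]
which is integrable on $F^2$. This proves the absolute convergence, and it allows us to integrate first in $b$. By Lemma \ref{lem:slice}(1) with $B=I$ and $h=n_1(s)f$,
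\[
\int_F\lambda(n(b)n_1(s)f)\,\psi(-b)\,db=\int_X\phi(v)\,\psi(sv_{11})\,\omega(v)=\int_F\cI'(\phi)(y)\,\psi(ys)\,dy .
\]
Now put $s=k^{-1}$.
\end{proof}

This is \cite[Theorem 3.5]{LW}, where $\cI$ and $\cI'$ are suppressed from the notation.

\subsection{The relative character identity}\label{sec:char}

Fix a Haar measure on $G$, and give $N\bs G$ the quotient measure. We first check the convergence needed to define the relative characters.

\begin{lem}\label{lem:L1}
For $f,f'\in\Pi$, the function $g\mapsto\langle gf,f'\rangle_\Omega$ is integrable on $G$.
\end{lem}

\begin{proof}
Since $t(a)=wt(a^{-1})w^{-1}$, Proposition \ref{prop:weyl} gives $|(t(a)f)(e)|\le C|a|^3$. In other words, $|f(ae)|\le C|a|^{-3}$. Applying this to the $M$-translates of $f$, we get $|f(av)|\le C_v|a|^{-3}$ for each $v\in\Omega$. The constant $C_v$ can be taken locally constant in $v$, because an open subgroup of $M$ fixes $f$. By compactness of $\{v\in\Omega:\|v\|=1\}$, we obtain $|f(v)|\ll\|v\|^{-3}$. The same holds for $f'$, so by \eqref{eq:finite}
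\[
|\langle t(a)f,f'\rangle_\Omega|\ll|a|^3\int_{\operatorname{supp}f'}\|v\|^{-6}\,\eta(v)\ll|a|^3 .
\]
Let $K=\PGL_2(\cO)$. The group $G$ is the union of the sets $Kt(\varpi^j)K$ for $j\geq0$, which have volume $O(|\varpi|^{-j})$. As $f$ and $f'$ are $K$-finite, the lemma follows.
\end{proof}

We recall the definitions from \cite{GW} and \cite[\S2.4]{LW}. Let $\sigma$ be an irreducible tempered representation of $G$; it is automatically generic. Let $\ell_\sigma$ be its $\psi$-Whittaker functional, normalized as in the Whittaker--Plancherel theorem. The functions $g\mapsto\ell_\sigma(gu)$, for $u\in\sigma$, are bounded. The relative character of $\sigma$ is
\[
\cB_\sigma(W)=\sum_u\ell_\sigma(u)\int_{N\bs G}W(g)\,\overline{\ell_\sigma(gu)}\,dg .
\]
Here and below, $u$ runs over an orthonormal basis of $\sigma^{K_0}$, where $K_0\subset G$ is any sufficiently small compact open subgroup.

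Let $\pi=(\Pi\otimes\bar\sigma)_G$ be the theta lift of $\sigma$ to $F_4$. It is nonzero and irreducible \cite[Theorem 1.1]{KS23}, although the proof below does not use this. Write $A(f,u)$ for the image of $f\otimes\bar u$ in $\pi$. The doubling integral
\[
\langle A(f,u),A(f',u')\rangle_\pi=\int_G\langle gf,f'\rangle_\Omega\,\overline{\langle gu,u'\rangle_\sigma}\,dg
\]
converges by Lemma \ref{lem:L1} and defines an invariant Hermitian form on $\pi$.

The map $f\mapsto\sum_uu\otimes A(f,u)$ from $\Pi$ to $\sigma\otimes\pi$ is $G\times F_4$-equivariant. Applying $\ell_\sigma$ and using Lemma \ref{lem:slice}(2), we get an $F_4$-equivariant map
\[
\alpha_\pi:C_c^\infty(X)\to\pi,\qquad\alpha_\pi(q(f))=\sum_u\ell_\sigma(u)A(f,u).
\]
This is the $\pi$-component in the spectral decomposition of $L^2(X)$; see Remark \ref{rem:spectral}. Its adjoint $\beta_\pi:\pi\to C^\infty(X)$ is defined by $\langle\alpha_\pi(\phi),\xi\rangle_\pi=\langle\phi,\beta_\pi(\xi)\rangle_X$. The canonical $\Spin_9$-invariant functional and the relative character of $\pi$ are
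\[
\ell_\pi(\xi)=\beta_\pi(\xi)(e),\qquad\cB_\pi(\phi)=\ell_\pi(\alpha_\pi(\phi)).
\]
By construction, $\cB_\sigma$ is $(N,\psi)$-equivariant and $\cB_\pi$ is $\Spin_9$-invariant.

\begin{thm}\label{thm:char}
For every irreducible tempered representation $\sigma$ of $G$, with theta lift $\pi$, the integrals defining $\cB_\sigma$ converge absolutely on $\cS$, and
\[
\cB_\sigma\circ t_\psi=\cB_\pi .
\]
\end{thm}

\begin{proof}
Let $f,f'\in\Pi$ and put $\Phi(g)=\langle gf,f'\rangle_\Omega$. This function is smooth and integrable on $G$, hence integrable on each coset $Ng$. By Lemma \ref{lem:slice}(1) with $B=I$ and $h=(gf)\overline{f'}$,
\begin{equation}\label{eq:W}
W(g):=\int_F\Phi(n(b)g)\,\psi(-b)\,db=\langle q(gf),q(f')\rangle_X .
\end{equation}
Take $K_0$ fixing $f$ and $f'$. Then
\begin{equation}\label{eq:unfold}
\begin{aligned}
\langle\alpha_\pi(q(f)),\alpha_\pi(q(f'))\rangle_\pi
&=\sum_{u,u'}\ell_\sigma(u)\,\overline{\ell_\sigma(u')}\int_G\Phi(g)\,\overline{\langle gu,u'\rangle_\sigma}\,dg\\
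&=\sum_u\ell_\sigma(u)\int_G\Phi(g)\,\overline{\ell_\sigma(gu)}\,dg\;=\;\cB_\sigma(W).
\end{aligned}
\end{equation}
For the second equality, note that $\sum_{u'}\langle gu,u'\rangle_\sigma\,u'$ is the $K_0$-average of $gu$ and that $\Phi$ is left $K_0$-invariant. For the third, integrate first over $N$. All these integrals converge absolutely, because $\Phi$ is integrable and $\ell_\sigma(gu)$ is bounded.

Now fix $f$, and let $K'\subset F_4$ be a compact open subgroup fixing it. Put $\delta=\omega(K'e)^{-1}1_{K'e}\in C_c^\infty(X)$, and choose $f'$ with $q(f')=\delta$. Pairing a $K'$-invariant function on $X$ with $\delta$ evaluates it at $e$. Both $q(gf)$ and $\beta_\pi\alpha_\pi(q(f))$ are $K'$-invariant. So \eqref{eq:W} gives $W=p(f)$, and the left side of \eqref{eq:unfold} is
\[
\langle\beta_\pi\alpha_\pi(q(f)),\delta\rangle_X=\cB_\pi(q(f)).
\]
Hence $\cB_\pi(q(f))=\cB_\sigma(p(f))$.
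\end{proof}

\begin{rem}\label{rem:spectral}
The same calculation confirms the normalization of $\alpha_\pi$. The bound in the proof of Lemma \ref{lem:L1} places $\Phi$ in the Harish-Chandra Schwartz space of $G$. For such $\Phi$, the Whittaker inversion formula (\cite[\S6.3]{SV}, \cite[\S2.14]{BP}) states that $\int\cB_\sigma(W)\,d\mu(\sigma)=W(1)$, where $\mu$ is the Plancherel measure of $G$. By \eqref{eq:W} and \eqref{eq:unfold}, this reads
\[
\langle\phi,\phi'\rangle_X=\int\langle\alpha_\pi(\phi),\alpha_\pi(\phi')\rangle_\pi\,d\mu(\sigma)\qquad(\phi,\phi'\in C_c^\infty(X)),
\]
which is the spectral decomposition of $L^2(X)$ used in \cite{LW}.
\end{rem}

\end{document}
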